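\documentclass[aps,prl,nofootinbib,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\seff}{\sin^2\theta_{\rm eff}^{\rm lept}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The zero of the lepton asymmetry in $Z+b$ events:\\
weak couplings without a calibration of the dilution}\\[6mm]
{\bf Abstract}
\end{center}
The lepton asymmetry relative to a charge-tagged $b$ jet measures $\seff$ at hadron colliders, but its size also depends on the parton densities, on large QCD corrections and on the charge mistag rate. We show that all three drop out of the dilepton mass at which it vanishes, through next-to-leading order in QCD, except for one term. This term is the product of the $Z$ width and the absorptive part of the anomalous $Zgg$ triangle, and we obtain it in closed form. For $p_t^j>50$ GeV and full angular acceptance we prove that, for any parton densities, it is equivalent to less than $2.7\times10^{-4}$ in $\seff$. The correction of the same order to the integrated asymmetry is equivalent to $6\times10^{-3}$. A fit that leaves the dilution and its slope free costs less than a factor 2 in statistical error. Rescaling published rates to the high-luminosity LHC, it gives a statistical precision of $(1-4)\times10^{-4}$, depending mainly on the tagger.

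\medskip
\noindent{\bf Keywords:} Weak mixing angle, Heavy quark jets, Axial anomaly.

\bigskip

Hadron colliders now measure the effective weak mixing angle as precisely as the best single observables of LEP and SLD. From the Drell-Yan asymmetry CMS obtains $\seff=0.23152\pm0.00031$, where the Parton Distribution Functions (PDF) contribute $0.00027$ \cite{CMS}. Further PDF constraints reduce the total error to $0.00024$ \cite{Bodek26}. These measurements say little about the $Zb\bar b$ vertex, however. The tension in the LEP bottom asymmetry, whose error corresponds to $2.9\times10^{-4}$ in $\seff$ \cite{LEP}, still awaits a direct test of similar precision.

Del Aguila, Ametller and Talavera proposed such a test in $pp\to l^-l^+b$, using the lepton asymmetry ${\rm A}_{\rm FB}^b$ relative to the charge-tagged jet \cite{AAT}. They estimated a tree level statistical precision of $(6-9)\times10^{-4}$ for 100 fb$^{-1}$. The process remains among the prospects for the LHC \cite{Review}, where the obstacle at high luminosity is the normalization of the asymmetry. An error of 1\% in it moves $\seff$ by $1.8\times10^{-4}$. The Leading Order (LO) normalization is stable at that level under scale and PDF changes \cite{Beccaria}, but Next-to-Leading Order (NLO) corrections were found to lower it by 35\% \cite{AAP}. It is also proportional to $1-2\omega$, with $\omega$ the charge mistag probability. Bishara and Qian added the dilepton mass dependence in $l^-l^+b\bar b$ events to resolve the sign of the right-handed coupling \cite{BQ}. They too take the normalization from a simulation and an assumed tagging performance.

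In this Letter we dispense with the normalization by using the mass $M_0$ at which the asymmetry changes sign. The idea of a protected zero comes from $B\to K^*l^+l^-$ decays \cite{Burdman}. Zeros of heavy quark asymmetries have been studied in $e^+e^-$ annihilation \cite{Tung}, and the mass dependence of the Drell-Yan asymmetry is used to constrain the PDF \cite{Bodek16}. That $M_0$ is fixed by the couplings at tree level is implicit in the formulae of Ref.~\cite{BQ}. What is new, to our knowledge, is the complete NLO QCD correction to $M_0$, a PDF-independent bound on it, and the resulting self-calibrated measurement. All our results are analytic, and event rates are taken from the literature.

We use the effective Born approximation for the electroweak interaction. For QCD we use leading twist factorization with five massless flavours and equal $b$ and $\bar b$ densities. Let $M$ be the dilepton mass, $s_W^2=\seff$, and $Q_f$, $a_f=\pm\frac12$ and $v_f=a_f-2Q_fs_W^2$ the fermion couplings. The ratio of $Z$ to photon exchange is
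\begin{equation}
\chi=\frac{\kappa}{x+i\gamma_Z},\qquad x=1-\frac{M_Z^2}{M^2},\qquad
\gamma_Z=\frac{\Gamma_Z}{M_Z},\qquad
\kappa=\frac{\sqrt2\,G_FM_Z^2}{4\pi\alpha(M_Z^2)},
\end{equation}
with $\gamma_Z=0.02736$ and $\kappa=1.4075$.

Each event is given a real, infrared safe weight $w$, which includes all cuts and efficiencies. After averaging over hadronization, decays and tagging, we require $w$ to be a function of the lepton and parton momenta and flavours which is
\begin{itemize}
\item[(a)] odd under the exchange of the two lepton momenta,
\item[(b)] even under reflection in a plane containing the beams,
\item[(c)] odd under $b\leftrightarrow\bar b$.
\end{itemize}
The numerator of ${\rm A}_{\rm FB}^b$ in Ref.~\cite{AAT} corresponds to
\begin{equation}
w=\pm\,{\rm sign}\big[(p^{l^-}-p^{l^+})\cdot p^j\big],
\label{w}
\end{equation}
with the sign given by the charge tag. Mistagging and $B$ mixing multiply this by an unknown function of the kinematics, which preserves (a)--(c) for a symmetric detector.

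Our main result is that, for every such weight, the weighted cross section $d\sigma_w/dx$ vanishes through NLO at
\begin{equation}
\frac{M_Z^2}{M_0^2}=1+z_b+\gamma_Z\,\phi,\qquad
z_f=2\kappa\,\frac{v_lv_f}{Q_lQ_f}.
\label{zero}
\end{equation}
Here $\phi$ is of order $\alpha_s$ and is given by Eq.~(\ref{phi}) below, a ratio of two integrals over Born phase space. The PDF, cuts and mistag rate enter only through $\phi$. For $s_W^2=0.2315$,
\begin{equation}
z_b=\frac\kappa2(1-4s_W^2)(3-4s_W^2)=0.1080,\qquad
\frac{dz_b}{ds_W^2}=-6.05,
\label{zb}
\end{equation}
so that $M_0\simeq86.6$ GeV, less than two widths below the peak.

To prove Eq.~(\ref{zero}) we first separate the electroweak factors. Let $V_f^\mu$ be the QCD amplitude of the vector current of flavour $f$, and $A^\mu$ that of $\sum_fa_f\bar f\gamma^\mu\gamma_5f$. For lepton chirality $h=\pm1$ the lepton current multiplies
\begin{equation}
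\sum_f\big(Q_lQ_f+\chi g_hv_f\big)V_f^\mu-\chi g_hA^\mu,\qquad g_h=v_l-ha_l .
\end{equation}
The lepton tensor is $L^S_{\mu\nu}+hL^A_{\mu\nu}$, with $L^A_{\mu\nu}\propto i\epsilon_{\mu\nu\rho\sigma}p_{l^-}^\rho p_{l^+}^\sigma$. Condition (a) removes $L^S$. Since QCD conserves parity, the contractions of $L^A$ with $V^*V$ and $A^*A$ are pseudoscalars, and (b) removes them. We are left with
\begin{equation}
H_f(x)\propto\int w\,L^A_{\mu\nu}V_f^{\mu*}A^\nu ,
\end{equation}
where the integral runs over PDF and phase space at fixed $M$. Because $\sum_hhg_h=-2a_l$ and $\sum_hhg_h^2=-4v_la_l$, it enters through $\re[(Q_lQ_f\chi+2v_lv_f|\chi|^2)H_f]$. Absorbing a common real factor in $H_f$, we have to all orders in $\alpha_s$
\begin{equation}
\frac{d\sigma_w}{dx}=\sum_fQ_f\,
\frac{(x+z_f)\,\re H_f+\gamma_Z\,\im H_f}{x^2+\gamma_Z^2}.
\label{master}
\end{equation}
Without a flavour tag both $H_u$ and $H_d$ contribute, and the zero depends on the PDF through their ratio.

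With the tag, $H_f=0$ for all $f\neq b$ through NLO, that is, through order $g^4$ in the strong coupling. Regard each term of $V_f^*A$ as a cut diagram whose quark lines are closed through the initial and final states. By (c) there must be a $b$ line, and for $f\ne b$ the vector current sits on a second line. Each line needs at least two gluon vertices to have a nonzero colour trace, so each has exactly two. The $b$ line therefore carries two vector vertices with colour factor $\delta^{ab}$, and possibly the axial current. Reversing its direction gives a factor $-1$ for each vector vertex and $+1$ for the axial one, so the diagram keeps its value. The reversal also exchanges $b$ and $\bar b$, which leaves the PDF unchanged and flips $w$. The two diagrams cancel. This is Furry's argument, used similarly for $e^+e^-$ asymmetries in Ref.~\cite{CS}. Equation~(\ref{master}) now gives Eq.~(\ref{zero}), with $\phi=\im H_b/\re H_b$ evaluated at $M_0$.

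It remains to find $\im H_b$. Consider first all the diagrams with both currents on the same $b$ line. Chirality is conserved along a massless line, so $\gamma_5$ can be moved from one current to the other, and $V^{\mu*}A^\nu=A^{\mu*}V^\nu$ for this class. As $L^A$ is hermitian, their contribution to $H_b$ is real, at any order. Next consider the tree level interferences with the currents on different lines. These are also real, since the trace containing $\gamma_5$ and the tensor $L^A$ supply one factor of $i$ each. The collinear counterterms are real as well. At order $g^4$ this leaves the interference of the Born amplitude with a closed quark loop carrying one current and two gluons. The vector loop vanishes by Furry's theorem. The axial loop cancels within each massless doublet, so only the bottom-top triangle survives.

This triangle is well known \cite{Rosenberg}. Its absorptive part is normally associated only with the T-odd angular coefficients \cite{Camarda}. By Eq.~(\ref{master}), the phase of the $\gamma Z$ interference also brings it into our T-even observable. Since its sign matters, we give the conventions. Let $[abcd]$ be the determinant of the contravariant components of four vectors, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, and $g\bar\psi\slashed G\psi$ the interaction, omitting colour. Take a real gluon $(k,\varepsilon)$ and a transverse gluon field $G$ of momentum $q-k$, with $q^2=M^2$ and $(q-k)^2=t$. By Schouten's identity, the vertex of Ref.~\cite{Rosenberg} for a quark of mass $m$ becomes
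\begin{gather}
\langle\bar\psi\slashed Z\gamma_5\psi\rangle=\frac{ig^2}{\pi^2}
\Big\{t\,I_2\,[k\varepsilon GZ]+(q\cdot Z)\,I_3\,[k\varepsilon Gq]\Big\},
\label{tri}\\
I_j(m)=\int_0^1 d^3\beta\;\frac{\delta(1-\beta_1-\beta_2-\beta_3)\,\beta_1\beta_j}
{\beta_1(\beta_2t+\beta_3M^2)-m^2+i0}.\nonumber
\end{gather}
For $m=0$ one has $tI_2+M^2I_3=\frac12$. Setting $Z=q$ then reproduces the anomaly $\partial\cdot j_5=g^2\,{\bf E}\cdot{\bf B}/2\pi^2$, which checks the sign and normalization. The $I_3$ term drops out against the lepton current.

In $b(p)\,g(k)\to b(p')\,l^-l^+$ let $s=(p+k)^2$, $t=(p-p')^2$ and $u=(p'-k)^2$. The quark line produces the field $G^\mu=gJ^\mu/t$, with $J^\mu=\bar u(p')\gamma^\mu u(p)$, and the loop has a colour factor $\frac12$. Write $\gamma^{[abc]}$ for the antisymmetric part of $\slashed a\slashed b\slashed c$, so that $\bar u\gamma^{[abc]}\gamma_5u=-i[abcJ]$. Removing a common factor $-gT^a$, the Born and triangle amplitudes are
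\begin{gather}
V_b^\mu=\bar u\,O^\mu u,\qquad
A^\mu=a_b\,\bar u\big(O^\mu+F\gamma^{[\mu k\varepsilon]}\big)\gamma_5u,
\label{amp}\\
O^\mu=\frac{\gamma^\mu(\slashed p+\slashed k)\slashed\varepsilon}{s}
+\frac{\slashed\varepsilon(\slashed p'-\slashed k)\gamma^\mu}{u},\qquad
F=-\frac{2\alpha_s}{\pi}\big[I_2(0)-I_2(m_t)\big].\nonumber
\end{gather}
The top loop is real for $M<2m_t$. For the bottom loop $I_2(0)=\frac12\int_0^1d\beta\,\beta/[\beta t+(1-\beta)M^2+i0]$, and since $t<0$,
\begin{equation}
\im F=\frac{\alpha_sM^2}{(M^2-t)^2}.
\label{imF}
\end{equation}

The interference is simplest with helicity spinors. Label $-p$, $p'$, $-k$ and the two leptons by $1,\dots,5$, with $s_{ij}=\langle ij\rangle[ji]$. For one choice of chiralities, the Born amplitudes for the two gluon helicities are proportional to $\langle24\rangle^2/(\langle13\rangle\langle32\rangle\langle45\rangle)$ and $[15]^2/([13][32][45])$. The $F$ term is the dual gluon field strength contracted with the quark and lepton currents. It is thus proportional to $[53][31]\langle24\rangle$ and $\langle43\rangle\langle32\rangle[15]$, respectively. By momentum conservation its ratios to the Born amplitudes are
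\begin{equation}
\frac{Fs}{2}\Big(1+\frac{\langle21\rangle[15]\langle54\rangle[42]}{M^2s_{24}}\Big),\qquad
\frac{Fu}{2}\Big(1+\frac{[12]\langle24\rangle[45]\langle51\rangle}{M^2s_{15}}\Big).
\label{ratios}
\end{equation}
The constants in front are fixed at $p'\parallel p$. There, choosing $\varepsilon\cdot p=0$, the bracket in Eq.~(\ref{amp}) reduces to $(1/s+1/u+F)\gamma^{[\mu k\varepsilon]}-(1/s-1/u)\varepsilon^\mu\slashed k$. The two structures agree up to a sign set by the helicities, so the amplitudes are proportional to $2/s+F$ and $2/u+F$.

Both spinor strings in Eq.~(\ref{ratios}) have the reflection-even part $M^2\tau=\frac12(tM^2+s_{24}s_{15}-s_{25}s_{14})$. Flipping one chirality exchanges 4 and 5. The integrand of $H_b$ is therefore proportional to $w/(-su)$ times
\begin{equation}
s_{24}^2+s_{15}^2+\frac F2\Big[s\,s_{24}^2+u\,s_{15}^2+\tau(s\,s_{24}+u\,s_{15})\Big]
-(4\leftrightarrow5)\equiv B+FT .
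\end{equation}
In terms of $\Delta_i=s_{i4}-s_{i5}$ and $S_i=s_{i4}+s_{i5}$, with $S_1=u-M^2$ and $S_2=s-M^2$,
\begin{align}
B&=S_2\Delta_2-S_1\Delta_1,\nonumber\\
T&=\frac{sS_2\Delta_2-uS_1\Delta_1}{2}+\frac{t(s\Delta_2-u\Delta_1)}{4}
+\frac{(S_1\Delta_2-S_2\Delta_1)(sS_2+uS_1)}{8M^2}.
\label{BT}
\end{align}
The $\bar bg$ channel contributes equally. Let $d\mu$ be the $bg$ luminosity times the flux factor and Born phase space at $M=M_0$, divided by $-su$. Then
\begin{equation}
\phi=\alpha_s\,\frac{\int d\mu\;w\,T\,M^2/(M^2-t)^2}{\int d\mu\;w\,B}+O(\alpha_s^2),
\label{phi}
\end{equation}
which completes the proof of Eq.~(\ref{zero}). No real emission integral or other loop is needed.

Let us bound this correction without reference to any PDF set. Take the weight in Eq.~(\ref{w}) with full lepton acceptance. Assume that the jet efficiency and the dilution are nonnegative and depend only on $p_t^j$ and $s$, and that $p_t^j\ge0.55M$. We claim that at this order
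\begin{equation}
0<\phi\le\alpha_s/2 .
\label{bound}
\end{equation}
Set $M=1$, $s=1+y$, $u=-y\xi$ and $t=-y(1-\xi)$, with $0<\xi<1$. Both $B$ and $T$ are linear in $p^{l^-}-p^{l^+}$. The lepton angular integration projects this vector on the jet direction in the dilepton rest frame. Up to a common factor this gives $\Delta_2\to y$ and $\Delta_1\to1-(y+2)\xi$, and hence
\begin{equation}
B\to y^2+1-2\xi-y(y+2)\xi^2,\qquad
T\to\tfrac12\,y(1+y)\,\xi\,(y-1+2\xi+y\xi^2).
\end{equation}
At fixed $y$ the measure is $d\xi/\xi$. The points $\xi$ and $1-\xi$ have the same $(p_t^j)^2=y^2\lambda/(1+y)$, where $\lambda=\xi(1-\xi)\le\frac14$, so we may add them. The cut implies $y>13/7$, and then $T>0$. Using $(1-t)^2\ge4y(1-\xi)$, the sums over the two points satisfy
\begin{align}
\sum\frac B\xi&=\frac W\lambda,& W&=y^2(1-\lambda)-2y\lambda+1-4\lambda,\nonumber\\
0<\sum\frac{T}{\xi(1-t)^2}&\le\frac{U}{8\lambda},& U&=(1+y)\big[y(2-3\lambda)+1-4\lambda\big].
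\end{align}
Finally,
\begin{equation}
4W-U=y^2(2-\lambda)-y(3+\lambda)+3(1-4\lambda)\ge\tfrac14\,y(7y-13)>0 .
\end{equation}
Thus $W>0$, and the ratio of the two sums lies in $(0,\frac12]$ for every pair of points. Integrating with any nonnegative luminosity gives Eq.~(\ref{bound}). The constant is nearly sharp, since the ratio is $15/32$ at $y=2$, $\xi=\frac12$.

The bound covers the cut $p_t^j>50$ GeV of Refs.~\cite{AAT,AAP}. With $\alpha_s=0.118$, ignoring $\phi$ altogether would lower the extracted $\seff$ by
\begin{equation}
\gamma_Z\phi/6.05\le2.7\times10^{-4}.
\end{equation}
Ignoring the 35\% NLO change in the integrated asymmetry would instead shift it by about $0.35\,z_b/6.05=6\times10^{-3}$. The triangle should still be corrected for, and with lepton or rapidity cuts one must use Eq.~(\ref{phi}) in place of the bound.

We now turn to the statistical cost of locating the zero. Consider $N$ events with $w_i=\pm1$. The Breit-Wigner denominator cancels in the mean of $w$ at given $x$, which has the form
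\begin{equation}
{\rm A}(x)=(x-x_0)\,r(x),\qquad x_0=-z_b-\gamma_Z\phi .
\end{equation}
The function $r$ contains all the dilutions and is smooth across the resonance. We fit the $w_i$ by least squares with a free polynomial of degree $n$ and take its root. Let $P_j$ be the monic polynomials orthogonal with respect to the observed mass spectrum. The fit is
\begin{equation}
\hat{\rm A}(x)=\frac1N\sum_iw_iK_n(x,x_i),\qquad
K_n(x,x')=\sum_{j=0}^n\frac{P_j(x)P_j(x')}{\langle P_j^2\rangle}.
\end{equation}
The kernel reproduces polynomials of degree $n$. Hence $\hat{\rm A}(x_0)$ has zero mean whenever $r$ is a polynomial of degree $n-1$, whatever its coefficients. Its variance is $N^{-2}\sum_iK_n(x_0,x_i)^2[1-{\rm A}(x_i)^2]$, which by orthogonality is at most $K_n/N$, with $K_n\equiv K_n(x_0,x_0)$. For large $N$ and ${\rm A}^2\ll1$,
\begin{equation}
\delta x_0=\frac{\sqrt{K_n}}{|r(x_0)|\sqrt N}.
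\label{error}
\end{equation}
The Fisher matrix of the coefficients is $N\langle P_iP_j/(1-{\rm A}^2)\rangle$, so in the same limit this is the Cram\'er-Rao bound. If $r$ were a known constant, the integrated asymmetry would give $1/(|r|\sqrt N)$. The price of self-calibration is therefore $\sqrt{K_n}$.

For numerical estimates we approximate the spectrum by $1/(x^2+\gamma_Z^2)$ in a window $|x|<X$. Its even moments obey $m_0=1$ and
\begin{equation}
m_{2j}=\frac{\gamma_ZX^{2j-1}}{(2j-1)\arctan(X/\gamma_Z)}-\gamma_Z^2m_{2j-2},
\end{equation}
and they give
\begin{equation}
K_2=1+\frac{x_0^2}{m_2}+\frac{(x_0^2-m_2)^2}{m_4-m_2^2},\qquad
K_3=K_2+\frac{x_0^2\,(x_0^2-m_4/m_2)^2}{m_6-m_4^2/m_2}.
\end{equation}
The choice $n=2$ leaves the dilution and its slope free. An unmodelled curvature, $r\propto1+cx^2$, adds a multiple of $P_3$ to ${\rm A}$, which the fit discards. This moves the root by $cP_3(x_0)$, equivalent to $4\times10^{-4}c$ in $\seff$ for $X=0.3$ and $1.4\times10^{-3}c$ for $X=0.5$. Known curvature, such as that due to photon exchange, must then be corrected for. The choice $n=3$ fits the curvature too.

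In the Table we apply these factors to the result of Ref.~\cite{AAT} for $p_t^j>20$ GeV. That result is $\delta\seff=6.0\times10^{-4}$ for 100 fb$^{-1}$, one lepton flavour and a tagging power ${\cal Q}=\epsilon(1-2\omega)^2=0.5$, with $\epsilon$ the efficiency. We rescale it to two flavours and two experiments with 3 ab$^{-1}$ each. For orientation, $\epsilon=0.85$ with 65\% or 80\% correct charges, the figures considered in Ref.~\cite{BQ}, gives ${\cal Q}=0.08$ or $0.31$. Radiation reduces $r$, and Ref.~\cite{AAP} finds that at NLO the statistical error grows by a factor 1.6 for $p_t^j>50$ GeV. The entries in parentheses assume the same factor here.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c||c|c|}
\hline
$X$ & $M$ (GeV) & $n$ & $\sqrt{K_n}$ & ${\cal Q}=0.1$ & ${\cal Q}=0.3$\\
\hline\hline
0.3 & 80--109 & 2 & 1.94 & 2.4 (3.8) & 1.4 (2.2)\\
    &         & 3 & 2.35 & 2.9 (4.6) & 1.7 (2.7)\\
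\hline
0.5 & 74--129 & 2 & 1.56 & 1.9 (3.1) & 1.1 (1.8)\\
    &         & 3 & 2.01 & 2.5 (3.9) & 1.4 (2.3)\\
\hline
\end{tabular}
\end{center}
\caption{Cost of self-calibration and, in the last two columns, estimated statistical error on $\seff$ in units of $10^{-4}$, for 6 ab$^{-1}$ and $l=e,\mu$. Parentheses include the NLO loss of sensitivity.}
\end{table}

For ${\cal Q}=0.3$ every entry is below the $2.9\times10^{-4}$ of the LEP bottom asymmetry. The zero is also linear in $v_b$, and no partial width is needed to interpret it. The first row gives $\delta z_b/z_b=0.8\ (1.2)\%$ for ${\cal Q}=0.3$. The hadron collider average of $\seff$, with error $2.1\times10^{-4}$ \cite{Gfitter}, fixes $v_l$ to 1.1\%. Together they would determine $v_b$ to $1.4\ (1.7)\%$ before the systematic errors of the new measurement. The total error of LEP and SLD is 2.4\% \cite{LEP}.

The derivation applies equally to charge-tagged charm jets, with $F\to-F$ because $a_c=-a_b$. Now $z_c=\frac\kappa4(1-4s_W^2)(3-8s_W^2)=0.0299$ and $dz_c/ds_W^2=-1.82$. The zero lies at 89.9 GeV, close enough to the peak that $\sqrt{K_2}=1.14$ for $X=0.3$. At tree level $r\propto Q_fa_f/(v_f^2+a_f^2)$ is 2.6 times larger than for bottom. For equal kinematics, dilution and event numbers, Eq.~(\ref{error}) then gives an error on $\seff$ which is 0.75 of the bottom one. The ratio $z_b/z_c=-2v_b/v_c$ is free of $v_l$ and $\kappa$, so the two zeros can tell a quark anomaly from a leptonic one.

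These precisions are statistical estimates, and we have not established a total error. Nor do they clearly improve on the Drell-Yan projections for $\seff$ at the same luminosity \cite{HL}. Their value lies in the access to $v_b$ and the independence from the usual sources of error. The following effects do not cancel in the zero.
\begin{itemize}
\item Charm in the $b$ sample pulls $x_0$ towards $-z_c$. With yields $N_f$ and signed dilutions $D_f$, the shift in $\seff$ is about $2.6\,(z_b-z_c)/6.05=0.033$ times $N_cD_c/N_bD_b$. This ratio must be known to $0.003$ for an error of $10^{-4}$.
\item The same error corresponds to 24 MeV in $M_0$, or 8 MeV for charm. Mass resolution and photon radiation must be folded into the fit, and will add to its variance. Electroweak corrections beyond the effective Born approximation are also needed.
\item Top pairs have an asymmetry of their own, which can be subtracted with $e\mu$ events \cite{AAT,BQ}. Diboson events, and any dependence of the tagger performance on the quark charge or helicity, require separate corrections.
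\item At the next order in QCD, $\phi$ is corrected. A $b$ line can also carry three gluons with colour factor $d^{abc}$, and then $H_u$ need not vanish. We have not computed these terms.
\end{itemize}

To conclude, the zero of the $b$-tagged lepton asymmetry measures $v_lv_b$ without a calibration of the charge tag. Its whole NLO QCD correction is the triangle term in Eq.~(\ref{phi}), which is also the only place where the PDF enter. The measurement proposed in Ref.~\cite{AAT} can thus be freed from its normalization, at the cost of about a factor 2 in statistical error.

\end{document}
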